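\documentclass[prl,twocolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}
\newcommand{\ex}{\hat{\bm x}}

\begin{document}

\title{Perfect backscattering echo of correlated wave packets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An expanded wave packet that is briefly exposed to disorder partly refocuses in the backward direction. In the existing theory, diffusion makes the width of this echo grow as the square root of the exposure time. We show that a uniform force, applied together with the disorder, cancels this broadening for every scattering path. With a smooth pulse the width then decreases as the inverse square root of the exposure time, and the echo recovers the longitudinal profile of the initial packet. Without the force, the rms width of the incoherent echo is at least $\sqrt{2\hbar T/m}$, where $T$ is the expansion time. These results follow from a weak-disorder theory that holds in any dimension $d\ge2$, from single scattering to diffusion, and includes coherent backscattering.
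\end{abstract}

\maketitle

\emph{Introduction}\indent A wave scattered by a random medium can retain a memory of its source. The best-known example is coherent backscattering (CBS), the interference between paths traveled in opposite directions \cite{AM}. For matter waves it appears as a peak in the momentum distribution \cite{Cherroret12,Jendrzejewski12}. For a source at finite distance it appears as a bright spot on the source itself \cite{Margerin01,Gross07}. A second memory effect needs no interference. After a free expansion of duration $T$, the velocity of each particle of a packet is correlated with its position. If a pulse of disorder reverses these velocities, the particles gather again a time $T$ later. This backscattering echo (BSE) was identified by Labeyrie \emph{et al.} \cite{Labeyrie12}, who also found numerically that CBS is sharpest at the echo time.

The theory of the BSE is due to Cherroret and Delande \cite{CD13}. They considered a Gaussian packet in two dimensions and a rectangular pulse of duration $\Delta t$. The pulse was long compared with the mean free time $\tau$, and the diffusion length $\sqrt{D\Delta t}$ was small compared with the size $\Delta r$ of the expanded packet. They obtained an echo of rms width $\sqrt{2D\Delta t}$, so that the scattering which produces the echo also blurs it. We know of no later work that removes this limitation. Other time mirrors for nonrelativistic packets have since been proposed, but they use a different resource, such as a pulse of nonlinearity \cite{Reck18}.

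In this Letter we show that the diffusive broadening is canceled by applying, during the pulse, the uniform force
\begin{equation}
\bm F=m\bm v/T,
\label{force}
\end{equation}
where $\bm v$ is the launch velocity. The echo can then be made as narrow as the initial packet. We also show that no choice of disorder strength or pulse envelope achieves this at weak disorder without a force. Both results come from a calculation of the echo for arbitrary $\Delta t/\tau$, arbitrary $\sqrt{D\Delta t}/\Delta r$ and an arbitrary initial profile, which contains the formulas of Ref.~\cite{CD13} as limiting cases.

\emph{Qualitative picture of the compensation}\indent We set $\hbar=m=1$, take $\bm v=\bm k_0=v\ex$, and neglect interactions. Consider a particle that leaves the disorder in the direction $-\ex$, after a net displacement $X$ along $\ex$. Without a force its speed is unchanged, and it misses the source by $X$. With a force it gains the energy $FX$, however complicated its path. Its speed increases by $FX/v$, so that it travels an extra distance $FXT/v$ during the final flight. It now misses the source by $X(1-FT/v)$, which vanishes for the choice (\ref{force}).

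Trading a position error for a velocity in a uniform field is the principle of Wiley--McLaren focusing in mass spectrometry \cite{Wiley55}. Accelerated mirrors have been used as time lenses for atoms in the same spirit \cite{Arndt96}. Here the idea is applied to the random displacement of a multiply scattered wave.

The cancellation has an exact quantum form. Let the Hamiltonian be $\bm p^2/2-Fx+V(\bm r)$ during the pulse, with free flights of duration $T$ before and after it. Denote by $i$ and $f$ the Heisenberg operators at release and at detection. The position is $\bm r_1=\bm r_i+T\bm p_i$ when the pulse starts and $\bm r_2=\bm r_f-T\bm p_f$ when it ends. Equating the energies at these two instants, with $FT=v$, gives
\begin{align}
x_f-x_i={}&\frac{T}{2v}\left[(\bm p_f+\bm k_0)^2-(\bm p_i-\bm k_0)^2\right]\nonumber\\
&+\frac{T}{v}\left[V(\bm r_2)-V(\bm r_1)\right].
\label{exact}
\end{align}
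This holds for each realization of $V$, at any strength and for any $\Delta t$. No term is linear in the displacement. The first line is a second-order aberration, small for fast backscattered particles. The second line comes from the work done in switching the disorder on and off, and it can be reduced by switching smoothly.

\emph{Theory}\indent We now compute the disorder-averaged density $n(\bm r)$ in dimension $d\ge2$. The initial state is $\psi=e^{i\bm k_0\cdot\bm r}\phi(\bm r)$, where $\phi$ is a smooth envelope of rms width $\sigma$ along $x$. For a Gaussian, $\Delta r\simeq T/2\sigma$ when $\Delta r\gg\sigma$. The disorder is $f(t)V(\bm r)$, where $V$ is statistically homogeneous and isotropic, with zero mean and short-range correlations, and $f$ is real and even. The expansion time $T$ and the time of flight $T'$ are counted from the center $t=0$ of the pulse. The force is $\bm F=\lambda\bm v/T$, with $\lambda$ arbitrary for now.

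We work at leading order in the limit $k_0\to\infty$ at fixed lengths $\ell=v\tau$, $v\Delta t$, $\sigma$, $\sqrt T$ and $\sqrt{T'}$. The ratios between these lengths are unrestricted. Since $k_0\ell\gg1$, we keep the ladder and maximally crossed diagrams, as usual \cite{AM}. We do not attempt a rigorous bound on the other diagrams, and this selection is the only dynamical approximation in the general formulas below.

The substitution $\psi(\bm r,t)\to e^{i(\bm F\cdot\bm r\,t-F^2t^3/6)}\psi(\bm r-\bm Ft^2/2,t)$ replaces the force by an accelerated disorder $f(t)V(\bm r+\bm Ft^2/2)$, and we use this second form. The two protocols differ by a boost and a translation at each end of the pulse. For $T'=T$ these shift the effective source and the final image by opposite amounts. By Eq.~(\ref{echo}) below, the echo is therefore the same in both.

The evolution operator is $e^{-i\bm p^2T'/2}Se^{-i\bm p^2T/2}$, where $S$ describes the pulse in the interaction picture. The term of order $N$ of $\langle\bm k'|S|\bm k\rangle$ is a sum over intermediate momenta, and an integral over $t_1<\dots<t_N$, of
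\begin{equation}
\prod_{j=1}^N(-i)f(t_j)V_{\bm q_j}\,
e^{it_j\delta E_j+i\bm q_j\cdot\bm Ft_j^2/2}.
\label{dyson}
\end{equation}
Here $\bm q_j$ and $\delta E_j$ are the momentum and the kinetic energy transferred in the $j$th collision. Homogeneity implies that only products
$\overline{\langle\bm k'_+|S|\bm k_+\rangle\langle\bm k'_-|S|\bm k_-\rangle^*}$, with $\bm k_\pm=\bm k\pm\bm Q/2$ and $\bm k'_\pm=\bm k'\pm\bm Q/2$, survive the average. We call this product $\mathcal K$, normalized per unit final energy $E'$ and per unit fraction of the full solid angle $\Omega_d$. Then
\begin{align}
n(\bm r)=\int\!&\frac{d^dQ\,d^dk}{(2\pi)^{2d}}\int\!\frac{d^dk'}{\Omega_dv^{d-2}}\,
\mathcal K\,\tilde\psi(\bm k_+)\tilde\psi^*(\bm k_-)\nonumber\\
&\times e^{i\bm Q\cdot(\bm r-\bm kT-\bm k'T')}.
\label{density}
\end{align}

In a ladder diagram, the $j$th collision occurs at time $t_j+u_j/2$ in the amplitude and at time $t_j-u_j/2$ in its conjugate. According to Eq.~(\ref{dyson}), the phase difference is exactly
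\begin{equation}
\sum_j\left[u_j\,\delta E_j+t_j\,\bm q_j\cdot(\bm Q+\bm Fu_j)\right].
\label{phase}
\end{equation}
The relevant energy transfers are of order $1/\tau$. On this scale the density of states $\nu$ and the power spectrum $\mathcal P$ of $V$ are constant, and $\bm q_j=v(\bm e_j-\bm e_{j-1})$, where $\bm e_j$ is the direction after the $j$th collision. Each integral over an intermediate energy thus gives $2\pi\nu\,\delta(u_j-u_{j+1})$, and all the $u_j$ take a common value $u$. Each collision carries the factor $2\pi\nu\mathcal P(\bm q_j)=p(\bm e_j\cdot\bm e_{j-1})/\tau$, which defines $\tau$ and the phase function $p$, of unit angular average. Self-energy insertions multiply each amplitude by a path-independent phase and by $e^{-\mu/2}$, where $\mu=\int f^2dt/\tau$. Hence, with $E=\bm k^2/2$,
\begin{equation}
\mathcal K_L=\int\frac{du}{2\pi}\,e^{iu(E'-E)}\,G(\bm Q+\bm Fu,u),
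\label{ladder}
\end{equation}
\begin{align}
G(\bm P,u)={}&e^{-\mu}\sum_{N\ge1}\int_{t_1<\dots<t_N}\!\Big\langle e^{-i\bm P\cdot\bm X}
\prod_{j=1}^N\frac{dt_j}{\tau}\nonumber\\
&\times p(\bm e_j\cdot\bm e_{j-1})f(t_j+\tfrac u2)f(t_j-\tfrac u2)\Big\rangle.
\label{G}
\end{align}
The brackets average over intermediate directions, with $\bm e_0=\ex$ and $\bm e_N=\bm e$ the final direction, and $\bm X=v\sum_jt_j(\bm e_{j-1}-\bm e_j)$. The unscattered wave, which continues forward, is left out. At $u=0$, Eq.~(\ref{G}) is the collision series of the Boltzmann equation. At $u\ne0$ it correlates two waves that see time-shifted pulses, much as in transport theories for two different media \cite{Bal05}.

To evaluate Eq.~(\ref{density}), we write $\bm r=R_0\ex+vT'\bm e+\bm z$ with $R_0=vT$, $\bm k=\bm k_0+\bm\kappa$ and $\bm k'=v\bm e+\bm\kappa'$. At leading order $E'-E=v(\bm e\cdot\bm\kappa'-\ex\cdot\bm\kappa)$. The integral over $\bm\kappa'$ imposes $\bm Q=Q\bm e$ with $u=QT'/v$, and we obtain the density on the whole scattering ring (a shell if $d>2$):
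\begin{align}
n_L={}&\frac{1}{\Omega_d(vT')^{d-1}}\int\frac{dQ}{2\pi}\,e^{iQ\bm e\cdot\bm z}\,
G\Big(Q\bm e+\frac{\lambda QT'}{T}\ex,\frac{QT'}{v}\Big)\nonumber\\
&\times\langle\phi|e^{-iQ[\bm e\cdot\bm r+(T\bm e+T'\ex)\cdot\bm p]}|\phi\rangle .
\label{ring}
\end{align}
As a check, take $T'=T$, $G=1$ and a Gaussian packet with $\Delta r\gg\sigma$. The radial profile at scattering angle $\theta$ is then Gaussian, with variance $\sigma^2+2\Delta r^2(1+\cos\theta)$. This is Eq.~(6) of Ref.~\cite{CD13} at leading order, with its divergence at $\theta=\pi$ removed by $\sigma$. From now on we set $T'=T$ and $\bm e=-\ex$, so that $\bm z=\bm r$.

The crossed diagrams follow from reciprocity. The Hamiltonian is real and even in time, so $\langle\bm k'|S|\bm k\rangle=\langle-\bm k|S|-\bm k'\rangle$, with the order of collisions reversed. Applying this to the conjugate amplitude turns a crossed diagram into a ladder, in which $\bm Q$ is replaced by $\bm k+\bm k'$ and $E'-E$ by $\bm Q\cdot(\bm k'-\bm k)/2\simeq-vQ_x$. Therefore
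\begin{equation}
\mathcal K_C=\int\frac{du}{2\pi}\,e^{-iuvQ_x}\,G_2(\bm k+\bm k'+\bm Fu,u),
\label{crossed}
\end{equation}
where $G_2$ is the part of $G$ with $N\ge2$. We insert this in Eq.~(\ref{density}) and use $\bm P=\bm k+\bm k'$ as a variable. The integrals over $\bm k$ and $\bm Q$ give $|\phi(\bm r-\bm PT-uv\ex)|^2$. Adding the ladder part, and using the fact that $G$ is even in $u$, we find near the source
\begin{equation}
n(\bm r)=\frac{1}{\Omega_dR_0^{d-1}}\int d^dr'\,|\phi(\bm r')|^2\,H(\bm r-\bm r').
\label{echo}
\end{equation}
The point-spread function is $H(\bm r)=H_L(x)+H_C(\bm r)$, with
\begin{align}
H_L(x)&=\int\frac{dQ}{2\pi}\,e^{iQx}\,G\big(\varepsilon Q\ex,\,QT/v\big),\label{HL}\\
H_C(\bm r)&=\int\frac{dQ}{2\pi}\,G_2\big(\bm r/T+\varepsilon Q\ex,\,QT/v\big),\label{HC}
\end{align}
and $\varepsilon=1-\lambda$. Eqs.~(\ref{echo})--(\ref{HC}) are our general result. In $H_L$, the displacement $\bm X$ enters only through the product $\varepsilon X_x$. For $\lambda=1$ it drops out path by path.

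It is useful to rewrite these functions as sums over paths. Put $t_j=s+s_j$ with $s=(t_1+t_N)/2$. Then $\bm X=2vs\ex+\bm\rho$, where $\bm\rho$ joins the first collision to the last. Let $\gamma$ denote the shape of a path, that is $N$, the $s_j$ and the directions. Let $\sum_\gamma$ be the sum over shapes with the positive weight $e^{-\mu}\tau^{-N}\prod p$. Taking $s\pm u/2$ as integration variables factorizes Eqs.~(\ref{HL}) and (\ref{HC}):
\begin{align}
H_L&=\frac{v}{2\pi T}\sum_\gamma|A_\gamma(x)|^2,\nonumber\\
H_C&=\frac{v}{2\pi T}\sum_{\gamma,\,N\ge2}e^{-i\bm r\cdot\bm\rho/T}A_\gamma(-x)A_\gamma^*(x),\label{paths}\\
A_\gamma(x)&=\int ds\,a_\gamma(s)\,e^{i(v/T)[s(x-\varepsilon\rho_x)-\varepsilon vs^2]},\nonumber
\end{align}
with $a_\gamma(s)=\prod_jf(s+s_j)$. Each path acts as a slit in time \cite{Moshinsky52}. The echo is a sum of Fresnel diffraction patterns, which the force (\ref{force}) turns into Fraunhofer patterns, all centered on the source. Reversing a path changes $\bm X$ into $-\bm X$, so $H_L$ is even. Eq.~(\ref{paths}) and the Cauchy--Schwarz inequality then give
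\begin{equation}
|H_C(\bm r)|\le H_L(x).
\label{CS}
\end{equation}

The weight and the width of $H_L$ follow from Eq.~(\ref{G}). Let $p_N$ be the $N$-fold angular convolution of $p$, evaluated in the backward direction, and let $\beta=\sup_Np_N$. One has $p_N\to1$ and $\beta\le\max p$, while $p_N=\beta=1$ for isotropic scattering. At $\bm P=0$,
\begin{equation}
G(0,u)=e^{-\mu}\sum_{N\ge1}\frac{p_N}{N!}\,C(u)^N,
\label{G0}
\end{equation}
where $C(u)=\int f(t+u)f(t)\,dt/\tau$. The weight is $b=\int H_L\,dx=G(0,0)\le\beta$, and $b\to1$ for $\mu\gg1$. To get the variance $w^2$ of $H_L/b$, we differentiate $G(\varepsilon Q\ex,QT/v)$ twice at $Q=0$. The mixed derivative vanishes because $G$ is even in $u$, and $C''(0)=-\int\dot f^2dt/\tau$. Thus
\begin{equation}
w^2=\varepsilon^2L^2+w_q^2,\qquad
w_q^2=\bar N\,\frac{T^2}{v^2}\,\frac{\int\dot f^2dt}{\int f^2dt}.
\label{width}
\end{equation}
Here $L$ is the rms value of $X_x$ and $\bar N$ is the mean number of collisions, both for backscattered particles. The first term is the classical broadening. The second is quantum: each collision exchanges with the pulse an energy fixed by its bandwidth.

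\emph{Echo without force}\indent We first consider a rectangular pulse with $\Delta t\gg\tau$. The product of envelopes in Eq.~(\ref{G}) confines the collisions to a window of length $\Delta t-|u|$. In the diffusion approximation, and for $|u|\ll\Delta t$,
\begin{equation}
G(\bm P,u)\simeq e^{-|u|/\tau-D\bm P^2\Delta t}.
\label{diff}
\end{equation}
So $H_L$ is a Gaussian of variance $2\varepsilon^2D\Delta t$, convolved with a Lorentzian of half width $T/\ell$. The Lorentzian is the energy broadening that Ref.~\cite{CD13} included when fitting simulations. For $\lambda=0$ and $\sigma,T/\ell\ll\sqrt{D\Delta t}$ we recover Eq.~(7) of that work. In the same regime, Eq.~(\ref{HC}) adds the CBS spot
\begin{equation}
H_C\simeq\frac{e^{-|x|/\ell-D\Delta t\,\bm r_\perp^2/T^2}}{\sqrt{4\pi D\Delta t}},
\end{equation}
which doubles $H$ at the origin.

One might hope to sharpen the echo by shortening the pulse, but diffraction prevents this. For $\varepsilon=0$, $A_\gamma$ is the Fourier transform of $a_\gamma$, so that $bw_q^2=(T/v)^2\sum_\gamma\int\dot a_\gamma^2ds$. We also have $b=\sum_\gamma\int a_\gamma^2ds$ and $bL^2=\sum_\gamma\int(2vs+\rho_x)^2a_\gamma^2ds$. For each path, Heisenberg's inequality reads
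\begin{equation*}
\int(2vs+\rho_x)^2a_\gamma^2\,ds\int\dot a_\gamma^2\,ds\ge v^2\Big(\int a_\gamma^2\,ds\Big)^2 .
\end{equation*}
Taking square roots and summing over $\gamma$ with the Cauchy--Schwarz inequality gives $Lw_q\ge T$. For $\lambda=0$, Eq.~(\ref{width}) then yields, with units restored,
\begin{equation}
w\ge\sqrt{2\hbar T/m}
\label{fresnel}
\end{equation}
for every envelope and every phase function. This bound is optimal: it is reached for $\mu\to0$ with $f=e^{-v^2t^2/T}$, for which $L=w_q=\sqrt T$. For a Gaussian packet it reads $w\ge2\sqrt{\sigma\Delta r}$, which far exceeds $\sigma$ after a large expansion. It is the counterpart for the echo of the standard quantum limit for a free mass \cite{Caves85}.

The rms width is infinite for a rectangular pulse, so in that case we bound the height of the peak instead. At fixed $\gamma$, the variable $s$ in Eq.~(\ref{G}) runs over an interval, and the integral of $e^{-2iP_xvs}$ has modulus at most $1/(v|P_x|)$. The $N-1$ time differences span a volume $(\Delta t-|u|)^{N-1}/(N-1)!$, and the angular weight is at most $\beta$. Summing over $N$, and using also $|G(\bm P,u)|\le G(0,u)$, we get
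\begin{equation}
|G(\bm P,u)|\le\beta\,e^{-|u|/\tau}\min\big[1,(|P_x|\ell)^{-1}\big].
\end{equation}
We insert this in Eq.~(\ref{HL}) and use $\min(1,y^{-1})\le y^{-1/2}$. The mean free path cancels in the integral, leaving $H_L\le\beta/\sqrt{\pi|\varepsilon|T}$. With Eq.~(\ref{CS}), this gives
\begin{equation}
\Omega_dR_0^{d-1}\,n(\bm r)\le\frac{2\beta}{\sqrt{\pi|1-\lambda|T}} .
\label{peak}
\end{equation}
This holds for all $\Delta t$, $\ell$ and $\phi$, with CBS included. Setting $\lambda=0$ bounds the echo in the protocol of Refs.~\cite{Labeyrie12,CD13}. The bound disappears only for $\lambda=1$.

\emph{Perfect echo}\indent We now set $\lambda=1$. Then $H_L$ is the Fourier transform of Eq.~(\ref{G0}), and no diffusion approximation is needed. For a rectangular pulse and isotropic scattering, for instance,
\begin{equation}
H_L(x)=\int_{|Q|<v\Delta t/T}\frac{dQ}{2\pi}\,e^{iQx}\big(e^{-|Q|T/\ell}-e^{-\Delta t/\tau}\big).
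\end{equation}
For any phase function, $H_L$ tends at long times to the Lorentzian of half width $T/\ell$ and unit weight. The Gaussian of Ref.~\cite{CD13} has disappeared, and the peak no longer decays with $\Delta t$.

Smooth switching removes the Lorentzian as well. At given $\mu$ and duration $\Delta t$, Wirtinger's inequality shows that Eq.~(\ref{width}) is smallest for $f=\cos(\pi t/\Delta t)$ on $|t|<\Delta t/2$. For this pulse $\mu=\Delta t/2\tau$, and $\bar N/\mu\to1$ because $p_N\to1$. Hence
\begin{equation}
w=\frac{\pi T\sqrt{\bar N}}{v\Delta t}\ \simeq\ \frac{\pi T}{\sqrt{2\ell v\Delta t}}
\qquad(\Delta t\gg\tau).
\label{main}
\end{equation}
In the two-dimensional isotropic case, where $D=v\ell/2$, this is $w\simeq\pi\hbar T/(2m\sqrt{D\Delta t})$, in place of $\sqrt{2D\Delta t}$. At fixed disorder strength, a longer pulse now gives a sharper echo.

Let $n_0(x)=\int d^{d-1}r_\perp|\phi|^2$ be the initial longitudinal profile. Since $H_L$ is positive and even, Taylor's formula gives
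\begin{equation}
\big|\Omega_dR_0^{d-1}n_L(x)-b\,n_0(x)\big|\le\tfrac12\,b\,w^2\max|n_0''| .
\label{taylor}
\end{equation}
The CBS term vanishes for long pulses. Indeed, $G(\bm P,u)/G(0,u)$ is the characteristic function of a random walk whose collision rate never exceeds $1/\tau$. For $\Delta t\gg\tau$ this walk is diffusive, with a coefficient at least $D$, so $H_C$ is confined to $r_\perp\lesssim T/\sqrt{D\Delta t}$. By Eq.~(\ref{CS}), its contribution to Eq.~(\ref{echo}) is at most of relative order $(T/\sigma\sqrt{D\Delta t})^{d-1}$, for a packet of size $\sigma$ in all directions. We conclude that
\begin{equation}
n(\bm r)\ \longrightarrow\ \frac{n_0(x)}{\Omega_dR_0^{d-1}}
\qquad(\Delta t\to\infty),
\label{perfect}
\end{equation}
where the limit is taken after $k_0\to\infty$. The backscattered particles reproduce the initial longitudinal profile, whatever its shape. This is the sense in which the echo is perfect. The prefactor is the dilution of the particles over the ring.

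For a Gaussian packet, the peak (\ref{perfect}) exceeds the bound (\ref{peak}) at $\lambda=0$ by the factor
\begin{equation}
\frac{1}{2\beta}\sqrt{\frac{\Delta r}{\sigma}},
\end{equation}
which grows without limit with the expansion ratio. Little room is left for further gain. By Eq.~(\ref{CS}) and $b\le\beta$, any $f$ and $\lambda$ give $\Omega_dR_0^{d-1}n\le2\beta\max n_0$, and the incoherent part alone is at most $\beta\max n_0$. Eq.~(\ref{perfect}) is thus optimal within a factor $2\beta$, and for isotropic scattering it saturates the incoherent bound.

Reaching $w\ll\sigma$ requires $L\gg\Delta r$, the opposite of the regime of Ref.~\cite{CD13}. A condition of this kind cannot be avoided, even at strong disorder. Let $S$ be any random evolution operator with translation-invariant statistics, and select the final particles with any momentum filter $g$. In the spirit of the theory of covariant channels \cite{Holevo93}, we sort the amplitudes by their total momentum transfer $\bm q$:
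\begin{equation*}
B_{\bm q}(\bm K)=g(\bm K+\tfrac{\bm q}2)\,
\langle\bm K+\tfrac{\bm q}2|S|\bm K-\tfrac{\bm q}2\rangle\,\tilde\psi(\bm K-\tfrac{\bm q}2).
\end{equation*}
Different values of $\bm q$ do not interfere on average. The two free flights multiply $B_{\bm q}$ by $e^{-iT(\bm K^2+\bm q^2/4)}$. The final density is therefore exactly that of the mixed state $\sum_{\bm q}\overline{|B_{\bm q}\rangle\langle B_{\bm q}|}$ after a free flight of duration $2T$. Let $\Delta_T$ be its rms width along $x$. Since $[x,x+2Tp_x]=2iT$,
\begin{equation}
\Delta_T\,\Delta_0\ge\hbar T/m .
\label{tradeoff}
\end{equation}
Here $\Delta_0$ is the width that the same pulse and filter give to the unexpanded packet. For a Gaussian, restoring the width $\sigma$ thus demands $\Delta_0\ge T/\sigma\simeq2\Delta r$. A sharp echo needs large displacements in the disorder, and the force is what keeps them from blurring it.

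We finally turn to experimental conditions. The force is weak. For the values $v=5.9$~mm/s and $T=42$~ms taken from the launch velocity and time of flight of Ref.~\cite{Labeyrie12}, it corresponds to $0.14$~m/s$^2$. One may equally accelerate the speckle pattern by $-\bm v/T$. A relative error $\varepsilon$ in the force leaves a broadening $|\varepsilon|L$. The main constraint is the aberration in Eq.~(\ref{exact}), of order $(\Delta r+L)^2/R_0$. It vanishes in our limit, but at finite $k_0$ it eventually stops the decrease (\ref{main}). It must stay below $\sigma$, which calls for a much smaller relative velocity spread than in Ref.~\cite{Labeyrie12}. In two dimensions, weak localization must also remain small, that is $\ln(\Delta t/\tau)\ll k_0\ell$. Lastly, Eq.~(\ref{ring}) shows that the full sharpness is reached within an angle of order $\sigma/L$ from the backward direction.

\emph{Conclusion}\indent The diffusive broadening of the backscattering echo can be removed at all scattering orders by a uniform force. With a smooth pulse, the width then falls as $\Delta t^{-1/2}$ instead of growing as $\Delta t^{1/2}$. It passes below the limit (\ref{fresnel}) that holds without a force, and the echo becomes an image of the initial longitudinal profile. Eqs.~(\ref{exact}) and (\ref{tradeoff}) are exact. The line shapes and the other bounds hold at leading order in weak disorder, and they remain to be compared with simulations and experiments.

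\end{document}
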